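\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Oo}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\Pt}{\mathbb P^3}
\newcommand{\lhom}{\mathcal H\mathit{om}}
\newcommand{\lext}{\mathcal E\mathit{xt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Aut}{Aut}
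\DeclareMathOperator{\coker}{coker}

\title[Sheaves with quasi-maximal third Chern class]{An elementary approach to rank 2 sheaves with quasi-maximal third Chern class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Almeida, Jardim and Oliveira listed the Chern classes of semistable rank $2$ sheaves on $\Pt$, and found the irreducible components of the moduli spaces with Chern classes $(-1,c,c^2-2)$. We give a short proof of their full theorem from textbook tools. One inequality, obtained by restricting to a plane, yields the bounds on $c_3$ and shows that a sheaf with Chern classes $(-1,c,c^2-2)$ comes from a curve lying on three independent quadrics. The components are then read off from explicit presentations of these curves.
\end{abstract}

\maketitle

\section{Introduction}

We write $\M(c_1,c_2,c_3)$ for the moduli scheme of Gieseker semistable torsion-free sheaves of rank $2$ on $\Pt$ with the indicated Chern classes. After a twist, $c_1$ is $-1$ or $0$.

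For stable reflexive sheaves, Hartshorne \cite{Har80} bounded $c_3$ in terms of $c_1$ and $c_2$. Okonek and Spindler \cite{OS85} extended the bounds to torsion-free sheaves by means of the spectrum, and Schmidt \cite{Sch20} reproved them by wall-crossing in the derived category. The case $c_1=c_2=0$ was studied by Guimar\~aes and Jardim \cite{GJ}.

When $c_1=-1$ and $c_2=c$, the largest value of $c_3$ is $c^2$, and the next one, $c^2-2$, is called quasi-maximal. Chang showed that stable reflexive sheaves do not attain it for $c\ge4$ \cite{Cha83}, and described those that do for $c=2,3$ \cite{Cha84}. Almeida, Jardim and Tikhomirov \cite{AJT22} constructed components of non-reflexive sheaves, the T-components, and determined the components of $\M(-1,2,2)$. For $c=1$, see the recent paper \cite{ABJR26}. Our purpose is to give a simpler proof of the following result of Almeida, Jardim and Oliveira \cite{AJO26}.

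\begin{maintheorem}
Let $c_1\in\{-1,0\}$.
\begin{enumerate}
\item[(a)] The scheme $\M(c_1,c_2,c_3)$ is nonempty exactly when $c_3\equiv c_1c_2\pmod 2$ and one of the following holds:
\begin{enumerate}
\item[(a1)] $c_1=c_2=0$, $c_3\le0$ and $c_3\ne-2$;
\item[(a2)] $c_1=0$, $c_2=1$ and $c_3\le0$;
\item[(a3)] $c_1=0$, $c_2\ge2$ and $c_3\le c_2^2-c_2+2$;
\item[(a4)] $c_1=-1$, $c_2\ge1$ and $c_3\le c_2^2$.
\end{enumerate}
\item[(b)] For $c\ge4$, the scheme $\M(-1,c,c^2-2)$ has a single irreducible component. It is rational and generically smooth, and its dimension is $c^2+3c+5$.
\item[(c)] The scheme $\M(-1,2,2)$ is a connected union of two irreducible components, of dimensions $11$ and $15$. Both are rational and generically smooth.
\item[(d)] The same holds for $\M(-1,3,7)$, with dimensions $19$ and $23$.
\end{enumerate}
\end{maintheorem}

The proof in \cite{AJO26} uses the spectrum to find a section of $\E(1)$. It then passes through a moduli space of stable pairs \cite{JM25} to Hilbert schemes whose components are known from \cite{CN12}, \cite{CCN11} and \cite{PS85}. Item (a), rationality and generic smoothness are deduced from \cite{Sch20,GJ,AJT22,Har80,Cha84}.

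None of these results is used here. Apart from basic sheaf cohomology, we need only the standard facts listed in Subsection~\ref{sec:standard}. The proof has three steps.
\begin{enumerate}
\item Restriction to a plane gives a lower bound for $h^0(\E(t))$ (Proposition~\ref{prop:bound}). For $t\le0$ it yields the restrictions in item (a).
\item In the quasi-maximal case, the same bound for $t=1,2$ gives a section of $\E(1)$ whose curve lies on three independent quadrics. Either these contain a common plane, or $c\le3$ by B\'ezout's theorem. In each case the ideal of the curve has an explicit presentation (Proposition~\ref{prop:curves}).
\item One criterion (Proposition~\ref{prop:component}) turns each type of presentation into a rational, generically smooth component.
\end{enumerate}

We keep from \cite{AJO26} the idea of applying the Serre construction to a section of $\E(1)$, and the resulting dimension counts. Several other ingredients are classical ideas, which we credit where they appear.

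Section~\ref{sec:prelim} contains the first step and ends with item (a). The other two steps, and item (b), occupy Section~\ref{sec:quasi}. Items (c) and (d) are proved together in Section~\ref{sec:low}.

\medskip
\noindent\textbf{Notation}: The ground field is $\CC$. We write $\Oo$ and $\Omega$ for the structure sheaf and the cotangent bundle of $\Pt$, and $x_0,\dots,x_3$ or $x,y,z,w$ for the coordinates. The symbols $h^i$, $\hom$ and $\ext^i$ denote dimensions. A \emph{plane curve} is a nonzero effective divisor in a plane; in degree $c$ its Hilbert polynomial is $ct+c(3-c)/2$. For every integer $a$ we put $\binom a2=a(a-1)/2\ge0$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Standard facts}\label{sec:standard}

A torsion-free sheaf $\E$ of rank $2$ is \emph{semistable} if $2\chi(\J(t))\le\chi(\E(t))$ for $t\gg0$, for each subsheaf $\J$ of rank $1$. If $c_1(\E)=-1$, this says that $c_1(\J)\le-1$ for all such $\J$, and $\E$ is then stable. We use the following results.

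\begin{itemize}
\item \emph{Riemann--Roch.} For a sheaf $\E$ of rank $2$ on $\Pt$,
\begin{equation}\label{eq:RR}
\chi(\E(t))=\chi(\Oo(t))+\chi(\Oo(t+c_1))-c_2(t+2)+\tfrac12(c_3-c_1c_2).
\end{equation}
\item \emph{Grauert--M\"ulich} \cite[Theorem 3.1.2]{HL10}. If $\E$ is semistable of rank $2$ with $c_1\in\{-1,0\}$, its restriction to a general line $L$ is $\Oo_L\oplus\Oo_L(c_1)$.
\item \emph{Beilinson} \cite[Proposition 8.28]{Huy06}. For a coherent sheaf $\G$ on $\Pt$ there is a spectral sequence with $E_1^{-p,q}=H^q(\G(-p))\otimes\Omega^p(p)$, converging to $\G$ in degree $0$ and to zero in the other degrees.
\item \emph{Moduli} \cite[Theorem 4.3.4 and Corollary 4.5.2]{HL10}. A flat family of stable sheaves induces a morphism to the moduli scheme, whose tangent space at a stable sheaf $\E$ is $\Ext^1(\E,\E)$.
\end{itemize}

\subsection{Stability of extensions}

Let $Y\subset\Pt$ be a closed subscheme of dimension at most $1$, and consider extensions
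\begin{equation}\label{eq:serre}
0\longrightarrow\Oo(-1)\longrightarrow\E\longrightarrow\I_Y\longrightarrow0.
\end{equation}
Here $c_1(\E)=-1$, and \eqref{eq:RR} and Serre duality give
\begin{equation}\label{eq:Y}
\chi(\Oo_Y(t))=c_2t+\tfrac12(3c_2-c_3),\qquad \ext^1(\I_Y,\Oo(-1))=h^1(\Oo_Y(-3)).
\end{equation}
We need the following form of the Serre correspondence; compare \cite[\S4]{Har80} and \cite[\S3]{AJO26}.

\begin{lemma}\label{lem:serre}
The sheaf $\E$ in \eqref{eq:serre} is stable if and only if the extension does not split. Every stable sheaf $\E$ of rank $2$ with $c_1=-1$ and $H^0(\E(1))\ne0$ is such an extension.
\end{lemma}

\begin{proof}
A split extension is destabilized by $\I_Y$. Conversely, suppose that $\J\subset\E$ has rank $1$ and $c_1(\J)\ge0$. Then $\J\not\subset\Oo(-1)$, so $\J$ embeds in $\I_Y$, with quotient of dimension at most $1$. By Serre duality $\Ext^1(\I_Y/\J,\Oo(-1))=0$, so the map $\Ext^1(\I_Y,\Oo(-1))\to\Ext^1(\J,\Oo(-1))$ is injective. It kills the class of \eqref{eq:serre}, because $\J$ lifts to $\E$. Hence the extension splits.

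For the second claim, let $\J$ be the saturation of a subsheaf $\Oo(-1)\subset\E$. Then $\Oo(-1)\subset\J\subset\J^{\vee\vee}\simeq\Oo(k)$ with $k\le-1$, so $\J=\Oo(-1)$. The quotient is torsion-free of rank $1$ with $c_1=0$, hence an ideal sheaf $\I_Y$.
\end{proof}

\subsection{Restriction to the generic plane}

In this subsection $\E$ is semistable of rank $2$ with $c_1\in\{-1,0\}$, and $\F=\E^{\vee\vee}$. Let $K$ be an algebraic closure of the rational function field $\CC(a_0,\dots,a_3)$. We extend scalars to $K$, which does not change the dimensions of cohomology groups, and let $H$ be the plane defined by $h=\sum a_ix_i$. It contains no subvariety defined over $\CC$. Therefore $\F_H$ is locally free and $\E_H\subset\F_H$, and a general line $L\subset H$ satisfies $\E_L=\F_L\simeq\Oo_L\oplus\Oo_L(c_1)$. The sequences
\begin{equation}\label{eq:line}
0\longrightarrow\E_H(t-1)\longrightarrow\E_H(t)\longrightarrow\E_L(t)\longrightarrow0
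\end{equation}
and their analogues for $\F$ show that $H^0(\F_H(-1))=0$ and that $H^2(\E_H(t))=0$ for $t\ge-1$. By \eqref{eq:RR} we have $\chi(\E_H(t))=(t+1)(t+2+c_1)-c_2$, so
\begin{equation}\label{eq:h1}
h^1(\E_H(-1))=c_2,\qquad h^1(\E_H)=c_2-c_1-2+h^0(\E_H).
\end{equation}
In particular $c_2\ge0$. Semistability and \eqref{eq:RR} now give:
\begin{itemize}
\item[$(*)$] Unless $c_1=c_2=0$, the sheaf $\E$ contains no ideal sheaf of a finite (possibly empty) subscheme of $\Pt$. In particular $H^0(\E)=0$.
\end{itemize}

The next lemma is a version of Barth's restriction theorem \cite{Bar77} for torsion-free sheaves. Its proof rests on the idea of the socle lemma of Strano \cite{Str88} and Huneke--Ulrich \cite{HU93}.

\begin{lemma}\label{lem:restriction}
If $c_1=-1$ or $c_2\ge2$, then $H^0(\E_H)=0$.
\end{lemma}

\begin{proof}
Suppose that $\E_H$ has a nonzero section. As a section of $\F_H$ it vanishes on no curve, since $H^0(\F_H(-1))=0$. So $\E_H/\Oo_H\subset\F_H/\Oo_H$ is torsion-free, and $\E_H/\Oo_H\simeq\I_{Z/H}(c_1)$ for a subscheme $Z\subset H$ of length $c_2$.

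Let $\E'\subset\F$ be the preimage of the largest subsheaf of finite length of $\F/\E$. Then $\E'_H=\E_H$, and $H^0(\E')=0$ by $(*)$. The graded module $M=\bigoplus_tH^1(\E'(t))\otimes_\CC K$ vanishes in degrees $t\ll0$, because $H^0((\F/\E')(t))$ and $H^1(\F(t))$ do. Restriction to $H$ gives
\[
H^0(\E_H)=\ker(h\colon M_{-1}\to M_0),\qquad
(M/hM)_t\subset H^1(\E_H(t))\subset H^1(\I_{Z/H}(t+c_1)).
\]
Dividing a nonzero element of this kernel by $h$ as often as possible, we find $k\ge1$ and $\eta\in M_{-k}\setminus hM$ with $h^k\eta=0$. Among all pairs $(k,\eta)$ with these properties, choose one with $k$ minimal. The derivations $\partial_i=\partial/\partial a_i$ extend to $K$, hence act on $M$. Differentiating $h^k\eta=0$ gives
\[
h^{k-1}(kx_i\eta+h\,\partial_i\eta)=0.
\]
The element in parentheses is zero if $k=1$, and lies in $hM$ by minimality if $k>1$. Thus $x_i\eta\in hM$ for all $i$.

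Put $j=c_1-k\le-1$. The image $\bar\eta$ of $\eta$ in $H^1(\I_{Z/H}(j))=H^0(\Oo_Z(j))$ is nonzero, and we have shown that for each linear form $\ell$ the product $\ell\bar\eta\in H^0(\Oo_Z(j+1))$ comes from $H^0(\Oo_H(j+1))$. Take $\ell_0$ vanishing nowhere on $Z$. Then $\ell_0\bar\eta\ne0$, so $j=-1$ and $\ell_0\bar\eta$ is a nonzero constant. Hence $c_1=0$, and every $\ell/\ell_0$ is constant on the scheme $Z$. So $Z$ is a reduced point and $c_2=1$, contrary to the hypothesis.
\end{proof}

We combine this with the argument of Mumford's regularity theorem \cite[Lecture 14]{Mum66}. Bounding $c_3$ through an estimate for $h^2$ goes back to \cite[\S8]{Har80}.

\begin{proposition}\label{prop:bound}
Put $m=c_2-c_1-2$ if $c_1=-1$ or $c_2\ge2$, and $m=0$ otherwise. Then $m\ge0$ and
\begin{equation}\label{eq:bound}
h^0(\E(t))\ \ge\ \chi(\E(t))-\binom{m-t}{2}\qquad\text{for all }t\ge-1.
\end{equation}
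\end{proposition}

\begin{proof}
For $t\ge-c_1$ the bundle $\E_L(t)$ is globally generated, so the map $H^1(\E_H(t-1))\to H^1(\E_H(t))$ given by \eqref{eq:line} is onto. If it is bijective, then $H^0(\E_H(t))\to H^0(\E_L(t))$ is onto. Multiplying by linear forms, we see that this restriction map is onto in every higher degree. All later maps on $H^1$ are then bijective, and $H^1(\E_H(t))=0$ by Serre vanishing. Therefore
\[
h^1(\E_H(t))\le\max\{h^1(\E_H(t-1))-1,\,0\}\qquad\text{for }t\ge-c_1.
\]
By \eqref{eq:h1} we have $h^1(\E_H)=m$: use Lemma~\ref{lem:restriction} in the first case, and this inequality with $t=0$ in the second. So $m\ge0$, and $h^1(\E_H(s))\le\max\{m-s,0\}$ for $s\ge0$. Since $h^2(\E(s-1))\le h^1(\E_H(s))+h^2(\E(s))$, we obtain
\[
\chi(\E(t))-h^0(\E(t))\le h^2(\E(t))\le\sum_{s>t}\max\{m-s,0\}\le\binom{m-t}2.\qedhere
\]
\end{proof}

\subsection{Proof of the Main Theorem, item (a)}

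\emph{Necessity.} The parity condition holds because \eqref{eq:RR} is an integer. We have seen that $c_2\ge0$, and that $c_2=m+1\ge1$ if $c_1=-1$. Unless $c_1=c_2=0$, we have $H^0(\E)=0$, and \eqref{eq:bound} with $t=0$ reads
\[
c_3\le 0,\qquad c_3\le c_2^2-c_2+2,\qquad c_3\le c_2^2
\]
in cases (a2), (a3) and (a4), respectively. If $c_1=c_2=0$, then \eqref{eq:bound} with $t=-1$ gives $c_3\le0$. If moreover $c_3=-2$, then \eqref{eq:bound} with $t=0$ gives $\Oo\subset\E$. This contradicts semistability, as $\chi(\E(t))=2\chi(\Oo(t))-1$.

\emph{Existence.} Fix $n\ge0$. Let $C$ be a smooth plane curve of degree $c$, or the empty set if $c=0$, and let $p_1,\dots,p_n$ be distinct points outside $C$.

For (a4), take $Y=C\sqcup\{p_1,\dots,p_n\}$. Since $h^1(\Oo_Y(-3))=h^0(\Oo_C(c))>0$, there is a nonsplit extension \eqref{eq:serre}. It is stable, with Chern classes $(-1,c,c^2-2n)$ by \eqref{eq:Y}.

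For $c_1=0$, we take the kernel $\E$ of a surjection $\rho\colon\Oo^{\oplus2}\to\Q$, where $\chi(\Q(t))=ct+\chi(\Q)$. Its Chern classes are $(0,c,4c-2\chi(\Q))$. A rank $1$ subsheaf of $\E$ with $c_1\ge0$ lies in $\E\cap\Oo s$ for some nonzero $s\in\CC^2$. So $\E$ is semistable provided that, for every such $s$, the Hilbert polynomial of $\rho(\Oo s)$ is at least half that of $\Q$.

For (a1), as in \cite{GJ}, take $\Q=\bigoplus\Oo_{p_i}$, and define $\rho$ by $n$ pairwise nonproportional linear functionals on $\CC^2$. Then $c_3=-2n$, and $\rho(\Oo s)$ has length at least $\max\{n-1,0\}$, which is at least $n/2$ when $n\ne1$.

For (a2) and (a3), let $\mathcal L=\Oo_C(1)$ if $c=1$, and $\mathcal L=\Oo_C(1)(-q)$ with $q\in C$ if $c\ge2$. Two independent linear forms generate $\mathcal L$, and we extend the resulting map to a surjection $\rho$ onto $\Q=\mathcal L\oplus\bigoplus\Oo_{p_i}$. The Hilbert polynomial of each $\rho(\Oo s)$ has leading term $ct$, so $\E$ is semistable. Here $c_3=-2n$ if $c=1$, and $c_3=c^2-c+2-2n$ if $c\ge2$. \qed

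\section{Sheaves with quasi-maximal \texorpdfstring{$c_3$}{c3}}\label{sec:quasi}

From now on $c\ge2$, and we set
\[
v_c=(-1,c,c^2-2),\qquad P_c(t)=ct+\tfrac12c(3-c)+1.
\]
By \eqref{eq:Y}, the sheaf in \eqref{eq:serre} has Chern classes $v_c$ exactly when $Y$ has Hilbert polynomial $P_c$. Note that $P_2=2t+2$ and $P_3=3t+1$.

\subsection{Global sections and their curves}

\begin{lemma}\label{lem:sections}
Every $[\E]\in\M(v_c)$ is an extension \eqref{eq:serre}, and in any such extension $h^0(\I_Y(2))\ge3$.
\end{lemma}

\begin{proof}
By \eqref{eq:RR}, $\chi(\E(1))=\binom{c-2}2+1$ and $\chi(\E(2))=\binom{c-3}2+7$. Since $m=c-1$, Proposition~\ref{prop:bound} gives $h^0(\E(1))\ge1$ and $h^0(\E(2))\ge7$. So Lemma~\ref{lem:serre} applies, and $h^0(\I_Y(2))=h^0(\E(2))-4\ge3$.
\end{proof}

The curves that can occur are known; see \cite{Har94,PS85,CCN11}. The three quadrics allow us to find them directly, using the simplest case of liaison. Put
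\[
\V_2=\Omega,\qquad \V_3=\Oo(-2)^{\oplus3}.
\]

\begin{proposition}\label{prop:curves}
Let $Y\subset\Pt$ have Hilbert polynomial $P_c$ and satisfy $h^0(\I_Y(2))\ge3$. Then either
\begin{enumerate}
\item[(T)] $Y$ contains a plane curve $C$ of degree $c$, and $\I_C/\I_Y\simeq\Oo_p$ for some point $p$; or
\item[(R)] $c\in\{2,3\}$, and there is an exact sequence $0\to\Oo(-c)^{\oplus2}\to\V_c\to\I_Y\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $Y$ contains a plane curve $C$ of degree $c$, then $\I_C/\I_Y$ has Hilbert polynomial $1$, and (T) holds. Assume that $Y$ contains no such curve. Recall that a pure sheaf with Hilbert polynomial $t+k+1$ is $\Oo_L(k)$ for some line $L$: it is killed by the ideal of its supporting line at the generic point, hence everywhere by purity.

\emph{The case $c\ge3$.} Suppose that the quadrics containing $Y$ have a common linear factor $\ell$. Their cofactors include three independent linear forms, so $\ell$ vanishes on $Y$ away from one point. Then $Y\cap\{\ell=0\}$ has degree $c$, and its divisorial part is a plane curve of degree $c$, which we have excluded.

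Hence two of the quadrics are coprime. Their intersection $X\supset Y$ is a pure curve with Hilbert polynomial $4t$, and $X\ne Y$ because $h^0(\I_X(2))=2$. The nonzero subsheaf $\I_Y/\I_X\subset\Oo_X$ is pure of dimension $1$, with Hilbert polynomial $4t-P_c(t)$. Therefore $c=3$ and $\I_Y/\I_X\simeq\Oo_L(-2)$. As $H^1(\I_X(t))=0$ for all $t$, the horseshoe lemma combines the Koszul resolutions of $\I_X$ and $\Oo_L(-2)$ into
\[
0\to\Oo(-4)\xrightarrow{(\lambda,\ell_1,\ell_2)}\Oo(-4)\oplus\Oo(-3)^{\oplus2}\longrightarrow\Oo(-2)^{\oplus3}\longrightarrow\I_Y\to0,
\]
where $\lambda\in\CC$ and $L=\{\ell_1=\ell_2=0\}$. If $\lambda=0$, then $\I_Y$ has projective dimension $2$ at the generic point of $L$. This is impossible for an ideal in a regular local ring of dimension $2$. So the two copies of $\Oo(-4)$ cancel, and (R) holds.

\emph{The case $c=2$.} Remove the isolated and embedded points of $Y$ to obtain a pure curve $C$ of degree $2$. It lies in no plane, so it is not integral, and it contains a line $L$. Then $\I_L/\I_C\simeq\Oo_{L'}(k)$ for a line $L'$, and $k+2=\chi(\Oo_C)\le\chi(\Oo_Y)=2$. Also $k\ge0$, since the two-dimensional space $H^0(\I_L(1))$ injects into $H^0(\Oo_{L'}(k+1))$. Thus $k=0$ and $Y=C$, so that $\Oo_Y$ is an extension of $\Oo_L$ by $\Oo_{L'}$.

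It follows that $h^q(\Oo_Y(t))=2h^q(\Oo_{\mathbb P^1}(t))$, and that the injection $H^0(\Oo(1))\to H^0(\Oo_Y(1))$ is bijective. For $-2\le t\le1$, the only nonzero numbers $h^q(\I_Y(t))$ are therefore $h^1(\I_Y)=1$ and $h^2(\I_Y(-2))=2$. Beilinson's spectral sequence for $\I_Y(1)$ reduces to $0\to\Oo(-1)^{\oplus2}\to\Omega(1)\to\I_Y(1)\to0$, which gives (R).
\end{proof}

Let $\mathrm T_c$ and $\mathrm R_c$ be the closures in $\M(v_c)$ of the sets of nonsplit extensions \eqref{eq:serre} with $Y$ of type (T) and (R), respectively. We have proved that, as sets,
\begin{equation}\label{eq:cover}
\M(v_c)=\mathrm T_c\quad(c\ge4),\qquad\M(v_c)=\mathrm T_c\cup\mathrm R_c\quad(c=2,3).
\end{equation}

\subsection{From presentations to components}

Fix vector bundles $\A$ and $\V$ on $\Pt$ with $\Ext^1(\V,\Oo(-1))=0$. By a \emph{family of presentations} we mean an algebraic family of exact sequences
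\[
0\longrightarrow\A\xrightarrow{\ \phi_s\ }\B_s\longrightarrow\I_{Y_s}\longrightarrow0,\qquad s\in S,
\]
where $S$ is an irreducible variety, the $\B_s\subset\V$ are the kernels of a flat family of quotients of finite length (possibly zero), and each $Y_s$ has Hilbert polynomial $P_c$.

\begin{proposition}\label{prop:component}
Given a family of presentations, let $\Sigma\subset\M(v_c)$ be the closure of the set of nonsplit extensions of the sheaves $\I_{Y_s}$ by $\Oo(-1)$. Let $U\subset S$ be a locally closed rational subvariety such that the $Y_s$ with $s\in U$ are pairwise distinct. Suppose that one of them, $Y=Y_o$, is smooth, with normal sheaf $\N_Y$, and satisfies
\[
h^0(\I_Y(1))=h^1(\I_Y(1))=0,\qquad h^0(\N_Y)=\dim U,\qquad n:=h^1(\Oo_Y(-3))>0.
\]
Then $\Sigma$ is a rational, generically smooth irreducible component of $\M(v_c)$, of dimension $d=\dim U+n-1$.
\end{proposition}

\begin{proof}
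\emph{Irreducibility.} Put $W=\Hom(\A,\Oo(-1))$. Since $\Ext^i(\V/\B_s,\Oo(-1))=0$ for $i\le2$, each presentation gives an exact sequence
\[
0\longrightarrow\Hom(\V,\Oo(-1))\xrightarrow{\ \phi_s^*\ }W\longrightarrow\Ext^1(\I_{Y_s},\Oo(-1))\longrightarrow0.
\]
So the extensions of $\I_{Y_s}$ by $\Oo(-1)$ are the sheaves
\[
\E_{s,g}=\coker\bigl((\phi_s,g)\colon\A\to\B_s\oplus\Oo(-1)\bigr),\qquad g\in W,
\]
which form a flat family over $S\times W$. By Lemma~\ref{lem:serre}, they are stable exactly on the open set where $g\notin\operatorname{im}\phi_s^*$. As $\Sigma$ is the closure of the image of this set, it is irreducible.

\emph{A rational chart.} Choose a complement $W'\subset W$ to $\operatorname{im}\phi_o^*$; it has dimension $n$ by \eqref{eq:Y}. After shrinking $U$ around $o$, we may assume that $W'$ is a complement to $\operatorname{im}\phi_s^*$ and that $H^0(\I_{Y_s}(1))=0$ for all $s\in U$. Let $\Lambda\subset W'$ be an affine hyperplane not containing $0$. For $(s,g)\in U\times\Lambda$ we have $h^0(\E_{s,g}(1))=1$. So $\E_{s,g}$ determines its subsheaf $\Oo(-1)$, hence $Y_s$, and also the extension class up to a scalar. Thus the morphism $U\times\Lambda\to\Sigma$ is injective, and $\dim\Sigma\ge d$.

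\emph{The tangent space.} Let $\E=\E_{o,g}$ with $g\in\Lambda$. Applying $\lhom(\I_Y,-)$ to $0\to\I_Y\to\Oo\to\Oo_Y\to0$, and using $\lhom(\I_Y,\I_Y)=\lhom(\I_Y,\Oo)=\Oo$, we get an exact sequence
\[
0\longrightarrow\N_Y\longrightarrow\lext^1(\I_Y,\I_Y)\longrightarrow\lext^1(\I_Y,\Oo).
\]
The last map is zero: its target vanishes at the isolated points of $Y$, and elsewhere the Koszul resolution identifies it locally with the natural map $\I_Y/\I_Y^2\to\Oo/\I_Y$. Since $H^1(\Oo)=0$, the local-to-global sequence gives $\ext^1(\I_Y,\I_Y)\le h^0(\N_Y)=\dim U$.

By the long exact sequences, the function $e=\ext^1-\hom$ is subadditive on short exact sequences in each variable. Hence
\begin{align*}
\ext^1(\E,\E)-1&\le e(\Oo(-1),\Oo(-1))+e(\Oo(-1),\I_Y)+e(\I_Y,\Oo(-1))+e(\I_Y,\I_Y)\\
&\le-1+0+n+(\dim U-1)=d-1.
\end{align*}
We conclude that $d\le\dim\Sigma\le\dim_{[\E]}\M(v_c)\le\ext^1(\E,\E)\le d$. So $\M(v_c)$ is smooth at $[\E]$, and $\Sigma$ is a component of dimension $d$. Finally, $U\times\Lambda\to\Sigma$ is injective and dominant, hence birational in characteristic zero.
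\end{proof}

\subsection{Proof of the Main Theorem, item (b)}

In view of \eqref{eq:cover}, item (b) follows from the next statement.

\begin{theorem}\label{thm:T}
For every $c\ge2$, $\mathrm T_c$ is a rational, generically smooth irreducible component of $\M(v_c)$, of dimension $c^2+3c+5$.
\end{theorem}

\begin{proof}
Take $\A=\Oo(-c-1)$ and $\V=\Oo(-c)\oplus\Oo(-1)$. A map $\phi\colon\A\to\V$ is a pair $(\ell,f)$ of forms of degrees $1$ and $c$. When they are coprime, its cokernel is the ideal of the plane curve $C=\{\ell=f=0\}$.

The quotients $u\colon\V\to\Oo_p$ of length $1$ form a $\mathbb P^1$-bundle over $\Pt$. The equation $u\phi=0$ is one nontrivial linear condition on $\phi$, so the pairs $(u,\phi)$ satisfying it form a vector bundle over this variety. (A similar linearity argument is used for $c=3$ in \cite[\S5.3]{AJO26}.) Let $S$ be the open subset where $\ell$ and $f$ are coprime, and put $\B_s=\ker u$. Then $\B_s/\A=\ker(\I_C\to\Oo_p)$, so we have a family of presentations of exactly the schemes of type (T).

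Define $U\subset S$ by requiring that $\ell-x$ and $f$ involve only $y,z,w$, that $y^c$ has coefficient $1$ in $f$, and that $\ell(p)\ne0$. Here $u$ is determined by $(\ell,f,p)$, so $U$ is an open subset of $\mathbb A^3\times\mathbb A^{b-1}\times\Pt$, where $b=\binom{c+2}2$. The corresponding schemes $Y=C\sqcup\{p\}$ are pairwise distinct, and $H^0(\Oo(1))\to H^0(\Oo_Y(1))$ is bijective. If $C$ is smooth, then
\begin{gather*}
h^0(\N_Y)=h^0(\Oo_C(1))+h^0(\Oo_C(c))+3=b+5=\dim U,\\
h^1(\Oo_Y(-3))=h^0(\Oo_C(c))=b-1.
\end{gather*}
Proposition~\ref{prop:component} applies, with $d=2b+3=c^2+3c+5$.
\end{proof}

\section{Description of \texorpdfstring{$\M(v_2)$ and $\M(v_3)$}{M2 and M3}}\label{sec:low}

In this section $c\in\{2,3\}$. It remains to study the second set in \eqref{eq:cover}.

\begin{theorem}\label{thm:R}
The set $\mathrm R_c$ is a rational, generically smooth irreducible component of $\M(v_c)$, of dimension $8c-5$, and it meets $\mathrm T_c$.
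\end{theorem}

\subsection{Proof of Theorem \ref{thm:R}}

\emph{The component.} Take $\A=\Oo(-c)^{\oplus2}$ and $\B_s=\V=\V_c$. The groups $\Ext^1(\V,\Oo(-1))$, $\Hom(\V,\A)$ and $\Ext^1(\V,\A)$ vanish; for $c=2$ this follows from the Euler sequence. Let $S\subset\Hom(\A,\V)$ be the open set of injective maps with torsion-free cokernel. These cokernels have rank $1$ and $c_1=0$, so they are exactly the ideals of type (R). By the vanishings above, isomorphisms of cokernels lift to the presentations. Hence two maps define the same scheme only if they differ by $\Aut\A\times\Aut\V$.

Let $Y$ be a pair of skew lines if $c=2$, and a twisted cubic if $c=3$. It is of type (R) by Proposition~\ref{prop:curves}, and $H^0(\Oo(1))\to H^0(\Oo_Y(1))$ is bijective. The normal bundles of a line and of a twisted cubic are $\Oo_{\mathbb P^1}(1)^{\oplus2}$ and $\Oo_{\mathbb P^1}(5)^{\oplus2}$. In both cases we find
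\[
h^0(\N_Y)=4c,\qquad h^1(\Oo_Y(-3))=-P_c(-3)=4c-4.
\]
So Proposition~\ref{prop:component} applies with $d=8c-5$, once we exhibit a suitable $U$ of dimension $4c$.

If $c=2$, a map $\phi$ is a pair of vectors in $H^0(\Omega(2))\simeq\CC^6$. Since $\Aut\Omega=\CC^*$, the scheme determines their span. Choose a basis that starts with the pair presenting $Y$, and let $U$ consist of the $6\times2$ matrices in $S$ whose upper $2\times2$ block is the identity. It is open in $\mathbb A^8$, and its points have distinct spans.

If $c=3$, let $U$ consist of the matrices $\phi_0+\psi$ in $S$, where
\[
\phi_0=\begin{pmatrix}x&0\\y&x\\0&y\end{pmatrix}
\]
and the entries of $\psi$ are linear forms in $z,w$. It is open in $\mathbb A^{12}$, and replacing the two zeros by $z$ and $w$ gives a twisted cubic. Suppose that $\alpha(\phi_0+\psi)=(\phi_0+\psi')\beta$ with $\alpha\in\mathrm{GL}_3$ and $\beta\in\mathrm{GL}_2$. Then $\alpha\phi_0=\phi_0\beta$. Comparing the coefficients of $x$ and $y$, we see that $\alpha$ preserves both $\langle e_1,e_2\rangle$ and $\langle e_2,e_3\rangle$, and acts on each by the matrix $\beta$. So $\alpha e_2=\mu e_2$ for some $\mu$. As $e_2$ is the second basis vector of one plane and the first of the other, $\beta$ and $\alpha$ are both the scalar $\mu$. Thus $\psi=\psi'$, as required.

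\emph{The intersection.} We degenerate a curve into a plane, as in \cite[Example III.9.8.4]{Har77}. Let $q=(0:0:0:1)$. In the plane $x=0$, let $D$ be a line not through $q$ if $c=2$, and a smooth conic through $q$ if $c=3$. Put $L_\lambda=\{z=x-\lambda y=0\}$. For $\lambda\ne0$ this line meets the plane transversally at $q$. So $Y_\lambda=D\cup L_\lambda$ has Hilbert polynomial $P_c$ and contains no plane curve of degree $c$. The flat limit $Y_0$ of these curves contains $D\cup L_0$, which is a plane curve of degree $c$.

Since $h^1(\Oo_D(-3))>0$, there is a stable extension $\G$ of $\I_D$ by $\Oo(-1)$. For $\lambda\in\mathbb A^1$, let $\E_\lambda\subset\G$ be the preimage of $\I_{Y_\lambda}\subset\I_D$. These sheaves form a flat family of extensions of $\I_{Y_\lambda}$ by $\Oo(-1)$. They are stable, being subsheaves of $\G$ with the same rank and first Chern class. By Lemma~\ref{lem:sections} and Proposition~\ref{prop:curves}, we have $[\E_\lambda]\in\mathrm R_c$ for $\lambda\ne0$, while $[\E_0]\in\mathrm T_c$. As $\mathrm R_c$ is closed, $[\E_0]\in\mathrm R_c\cap\mathrm T_c$. \qed

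\subsection{Proof of the Main Theorem, items (c) and (d)}

By \eqref{eq:cover} and Theorems~\ref{thm:T} and~\ref{thm:R}, the scheme $\M(v_c)$ is the union of the rational, generically smooth components $\mathrm R_c$ and $\mathrm T_c$. Their dimensions are $11$ and $15$ for $c=2$, and $19$ and $23$ for $c=3$, so they are distinct. They meet, so $\M(v_c)$ is connected. \qed

\medskip
Comparing dimensions, one recognizes $\mathrm T_c$ as the T-component $\mathrm T(-1,c,c^2,1)$ of \cite{AJT22}, and $\mathrm R_c$ as the closure of the family of reflexive sheaves in \cite{Cha84}.

\end{document}
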